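\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathscr{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Ri}{\mathcal{R}}
\newcommand{\p}{\partial}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lec}{\lesssim}
\newcommand{\gec}{\gtrsim}
\newcommand{\nn}[1]{\left\langle #1\right\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title{Global existence and sharp lifespan of suitable weak solutions to the 3D Navier--Stokes equations in Morrey-type spaces over general covers}
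\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Balakrishna, Kukavica, and O\.za\'nski associated a Morrey-type space $M$ to each cover of $\R^3$ by balls with bounded overlap and comparable neighbors. They constructed local-in-time suitable weak solutions in $M$ under a growth restriction on the radii. We remove this restriction and bound the lifespan from below in terms of the size of the data at spatial infinity alone. In particular, for every cover, all data that vanish at infinity in $M$ have global solutions. We also show that global existence in $M$ can fail when the data do not vanish at infinity. For a class of covers that includes the dyadic one, there are smooth data of any size $a$ with no solution in $M$ up to time $Ca^{-4}$. For the dyadic cover this matches the lower bound for all $a$. The existence proof uses a cutoff that depends on the solution, and the counterexample is a sequence of viscous vortex rings.
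\end{abstract}

\section{Introduction}
This paper concerns the Cauchy problem for the incompressible Navier--Stokes equations in $\R^3$,
\begin{equation}\label{nse}
\p_t u+(u\cdot\nabla)u-\Delta u+\nabla p=0,\qquad \dv u=0,\qquad u(0)=u_0,
\end{equation}
with data of infinite energy. For $u_0\in L^2$, global weak solutions go back to Leray~\cite{L}. For $u_0\in L^2_{\rm uloc}$, Lemari\'e-Rieusset~\cite{LR} constructed local-in-time solutions, which are global if the local energy of $u_0$ tends to zero at infinity; see also~\cite{KS}. Data that grow at infinity were treated in weighted $L^2$ spaces in~\cite{FL}, and under the condition
\begin{equation}\label{littleo}
\int_{B(0,R)}|u_0|^2=o(R^2)\qquad\text{as }R\to\infty
\end{equation}
by Bradshaw and Kukavica~\cite{BK} (locally in time) and by Bradshaw, Kukavica, and Tsai~\cite{BKT} (globally). Chae and Wolf~\cite{CW} obtained local solutions with $O(R^2)$ in place of $o(R^2)$. Other classes of data with global solutions appear in~\cite{BCT,BT,KT,LR2}. We use the following notion of solution, as in~\cite{BK,BCT,BKO}.

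\begin{definition}\label{def_les}
A pair $(u,p)$ is a \emph{local energy solution} on $[0,T]$ with datum $u_0\in L^2_{\rm loc}$ if:
\begin{enumerate}
\item[(i)] $u\in L^\infty(0,T;L^2(B))\cap L^2(0,T;H^1(B))$ and $p\in L^{3/2}(B\times(0,T))$ for every ball $B$, and the equations in \eqref{nse} hold in the sense of distributions;
\item[(ii)] $u\colon[0,T]\to L^2(B)$ is weakly continuous for every ball $B$, and $u(0)=u_0$;
\item[(iii)] for all $0\le\phi\in C_c^\infty(\R^3\times[0,T])$ and almost all (hence, by (ii), all) $t\in[0,T]$,
\begin{equation}\label{lei}
\int|u(t)|^2\phi(t)+2\int_0^t\!\!\int|\nabla u|^2\phi\le\int|u_0|^2\phi(0)+\int_0^t\!\!\int\Big(|u|^2(\p_t\phi+\Delta\phi)+(|u|^2+2p)\,u\cdot\nabla\phi\Big);
\end{equation}
\item[(iv)] for every ball $B=B(x_B,r_B)$ there is $p_B\in L^{3/2}(0,T)$ such that $p-p_B=\Pi^B(u\otimes u)$ on $B\times(0,T)$, where
\[
\Pi^Bf(x)\coloneqq\Ri_i\Ri_j(f_{ij}1_{2B})(x)+\int_{y\notin2B}\big(K_{ij}(x-y)-K_{ij}(x_B-y)\big)f_{ij}(y)\dd y,
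\]
$\Ri_i$ are the Riesz transforms, and $K_{ij}(y)=\p_i\p_j(4\pi|y|)^{-1}$.
\end{enumerate}
\end{definition}

Balakrishna, Kukavica, and O\.za\'nski~\cite{BKO} placed the uniformly local and the growing data in a single framework.

\begin{definition}[\cite{BKO}]\label{def_cover}
A \emph{cover}, with constants $\sigma,\eta\ge1$, is a family $\CC$ of closed balls of radii $r_B\ge1$ with union $\R^3$, such that each ball meets at most $\sigma$ others, and $r_B\le\eta r_{B'}$ whenever $B,B'\in\CC$ meet. The spaces $M^{2,q}=M^{2,q}_\CC$ and $M=M_\CC\coloneqq M^{2,2}_\CC$ are defined by the norms
\[
\|f\|_{M^{2,q}}^2\coloneqq\sup_{B\in\CC}r_B^{-q}\int_B|f|^2 .
\]
\end{definition}

We write
\[
\alpha_t\coloneqq\sup_{0\le s\le t}\|u(s)\|_M^2,\qquad\beta_t\coloneqq\sup_{B\in\CC}r_B^{-2}\int_0^t\!\!\int_B|\nabla u|^2,
\]
and call a local energy solution on $[0,T]$ an \emph{$M$-solution} if $\alpha_T+\beta_T<\infty$. The main theorem of~\cite{BKO} gives an $M$-solution up to time $c\min\{1,\|u_0\|_M^{-4}\}$ for each divergence-free $u_0\in M$, provided that
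\begin{equation}\label{old}
\text{either}\quad r_B\gec1+|x_B|\ \text{ on }\CC,\qquad\text{or}\quad r_B\lec|x_B|^{1-\epsilon}\ \text{ on $\CC$ for some }\epsilon>0 .
\end{equation}
It is also observed there that the known methods for global existence do not apply to general covers.

Our first theorem removes \eqref{old} and gives a lifespan that depends only on
\[
[u_0]\coloneqq\lim_{S\to\infty}\|u_01_{\{|x|>S\}}\|_M=\limsup_{|x_B|\to\infty}r_B^{-1}\|u_0\|_{L^2(B)}\le\|u_0\|_M .
\]

\begin{theorem}[Local and global existence in $M$]\label{thm_exist}
There are $c,C>0$, depending only on $\sigma,\eta$, with the following property. Let $\CC$ be any cover, let $u_0\in M$ be divergence-free, and set
\[
T_*\coloneqq c\min\{[u_0]^{-2},[u_0]^{-4}\}\in(0,\infty].
\]
Then there is a pair $(u,p)$ which is an $M$-solution with datum $u_0$ on $[0,T]$ for every $T<T_*$. In particular, the solution is global if $[u_0]=0$. It satisfies
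\begin{equation}\label{apr}
\alpha_{T_0}+\beta_{T_0}\le C\|u_0\|_M^2,\qquad T_0\coloneqq\tfrac c2\min\{1,\|u_0\|_M^{-4}\}.
\end{equation}
If $r_B\to\infty$ as $|x_B|\to\infty$, then one can take $T_*=c[u_0]^{-4}$.
\end{theorem}

One would like to have a global solution for every $u_0\in M$. This is false for covers in which large balls come close to much smaller ones. Suppose that there are balls $B_k,B_k'\in\CC$, all meeting one straight line, such that
\begin{equation}\label{H}
\sup_k\frac{\dist(B_k,B_k')}{r_{B_k}}<\infty\qquad\text{and}\qquad\frac{r_{B_k'}}{r_{B_k}}\to0 .
\end{equation}
This is the case whenever
\begin{equation}\label{H2}
\limsup_{|x_B|\to\infty}r_B/|x_B|>0 .
\end{equation}
Indeed, one may then take for $B_k'$ a fixed ball containing $0$, and for $B_k$ balls with $r_{B_k}\gec|x_{B_k}|\to\infty$ for which $x_{B_k}/|x_{B_k}|$ converges.

\begin{theorem}[Finite lifespan]\label{thm_blowup}
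Let $\CC$ satisfy \eqref{H}. There is $C=C(\CC)$ such that, for every $a>0$, there is a smooth divergence-free $u_0$, axisymmetric and without swirl, with
\[
C^{-1}a\le[u_0]\le\|u_0\|_M\le a,
\]
for which no $M$-solution exists on $[0,Ca^{-4}]$. If $\CC$ satisfies \eqref{H2}, then $u_0$ can be chosen so that it has no $M_{\CC'}$-solution on this interval for any cover $\CC'$.
\end{theorem}

Thus the exponent $-4$ in Theorem~\ref{thm_exist} is optimal. So is the choice $q=2$ in the estimate \eqref{apr}.

\begin{theorem}[Norm inflation for $q>2$]\label{thm_inflate}
Let $\CC$ satisfy \eqref{H}, and let $q>2$. There are global smooth finite-energy solutions $V_k$ and times $t_k\to0$ such that $\|V_k(0)\|_{M^{2,q}}\to0$ and $\|V_k(t_k)\|_{M^{2,q}}\to\infty$.
\end{theorem}

\subsection{Examples}
Covers with the radii listed below exist by Remark~\ref{rem_cover}.
\begin{enumerate}
\item[(i)] If $r_B\sim1$, then $M=L^2_{\rm uloc}$. Theorem~\ref{thm_exist} recovers the global existence theorem of~\cite{LR}, with a proof that uses no regularity theory.

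\item[(ii)] If $r_B\sim1+|x_B|$ (the dyadic cover), then $[u_0]^2\sim\limsup_{R\to\infty}R^{-2}\int_{B(0,R)}|u_0|^2$. Existence in this case is known from~\cite{BKT,CW,BKO}. Theorem~\ref{thm_blowup} shows that $o(R^2)$ in \eqref{littleo} cannot be replaced by $O(R^2)$ in the global theorem, however small the constant. The shortest lifespan in $M$ among data of size $a$ is comparable to $a^{-4}$ for all $a>0$.

\item[(iii)] If $r_B\sim(1+|x_B|)^\gamma$ with $0<\gamma<1$, then $M^{2,q}$ is the intermediate space $F^2_{\gamma,q}$ of Bradshaw, Chernobai, and Tsai~\cite{BCT}. For $0\le q\le2$ and data vanishing at infinity in this space, they prove global existence if $(3-q)\gamma\ge1$. Otherwise they need an additional hypothesis, which implies \eqref{littleo}. Theorem~\ref{thm_exist} gives a global solution, with bounds in $F^2_{\gamma,2}$, for all these data. For instance, place in each $B\in\CC$ a divergence-free bump of unit width and energy $r_B^2/\log(2+|x_B|)$. This datum is not in $L^2_{\rm uloc}$, and its energy in $B(0,R)$ is of order $R^{3-\gamma}/\log R$.

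\item[(iv)] The cover with $r_B\sim1+|x_B\cdot e_3|$, proposed in~\cite{BKO}, satisfies neither alternative in \eqref{old}. All three theorems apply to it.

\item[(v)] Condition \eqref{H} allows the radii to grow arbitrarily slowly. Take $r_B\sim\max\{1,\sup_k(k-|x_B-z_ke_3|/10)\}$, with $z_k\to\infty$ rapidly.
\end{enumerate}

\begin{remark}
We do not decide global existence for $[u_0]>0$ when \eqref{H} fails. In particular, we do not settle the well-known problem for general $L^2_{\rm uloc}$ data. Also, Theorem~\ref{thm_blowup} describes a loss of energy bounds caused by fluid arriving from far away. It does not assert a local singularity, and it does not exclude solutions that lie outside all the spaces $M_{\CC'}$.
\end{remark}

\subsection{Sketch of the proofs}
To remove \eqref{old}, we approximate $u_0$ by divergence-free $L^2$ fields. The difficulty with a radial cutoff is that the divergence has to be corrected, and the correction may put too much energy into the large balls. We use a cutoff that decreases slowly along the streamlines of the mollified datum. The correction is then small in $L^2$, whatever the cover.

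The approximate solutions have to be estimated in terms of $[u_0]$. Taking a supremum over balls in \eqref{lei}, as in~\cite{LR,JS,BK,BKO}, only gives a time depending on $\|u_0\|_M$. Calder\'on's splitting~\cite{Ca} into a finite-energy part and a regular part is not available, since small elements of $M$ may have arbitrarily large energy in unit balls. We test \eqref{lei} with a cutoff of the growing region where the solution has already become large. A ball $B$ enters this region when a weighted time integral of the energy and the dissipation near it reaches $\eps r_B^2$. Until then the energy in $B$ is only $O(\eps^2r_B^2)$. The energy gained by enlarging the region can therefore be absorbed. The pressure costs a logarithm, which leads to an inequality of Osgood type.

For Theorem~\ref{thm_blowup}, we show that a vortex ring of diameter $\lambda$ and energy $\ell^2/\lambda$ travels a distance of order $\ell$ within the diffusive time $\lambda^2$. Placed in $B_k$, with $\ell\sim r_{B_k}$, it has norm of order $\lambda^{-1/2}$. When it passes $B_k'$, it carries far more energy than the space $M$ allows there. We superpose a sparse sequence of such rings, and use weak--strong uniqueness to show that every $M$-solution must follow them.

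Section~\ref{sec_prelim} fixes the notation, and Section~\ref{sec_cover} replaces the cover by a Lipschitz function. The a~priori estimates are in Section~\ref{sec_apriori}. Theorem~\ref{thm_exist} is proved in Section~\ref{sec_constr}, and Theorems~\ref{thm_blowup} and~\ref{thm_inflate} in Section~\ref{sec_blowup}.

\section{Notation and preliminaries}\label{sec_prelim}
A \emph{radius function} is a function $\rho\colon\R^3\to[1,\infty)$ with Lipschitz constant at most $1/10$. Given $\rho$ and $f\ge0$, we set
\[
B_x\coloneqq B(x,\rho(x)),\qquad\dd\mu\coloneqq\frac{\dd x}{\rho(x)},\qquad\nn f=\nn f_\rho\coloneqq\sup_x\rho(x)^{-2}\int_{B_x}f .
\]
For a velocity field $u$ we set
\[
\E(x,t)\coloneqq\rho(x)^{-2}\Big(\sup_{0\le s\le t}\int_{B_x}|u(s)|^2+\int_0^t\!\!\int_{B_x}|\nabla u|^2\Big),\qquad\E_t=\E^\rho_t[u]\coloneqq\sup_x\E(x,t).
\]
Implicit constants are independent of $\rho$, and may depend on $\sigma,\eta$ when a cover is involved. By the Gagliardo--Nirenberg inequality, for each $\gamma>0$ and all balls $B$ of radius at least $1$,
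\begin{equation}\label{GN}
\|f\|_{L^4(B)}^2\le\gamma\|\nabla f\|_{L^2(B)}^2+C_\gamma\|f\|_{L^2(B)}^2 .
\end{equation}

We use two classical existence theorems. First, every divergence-free $u_0\in L^2$ has a global local energy solution with $u\in L^\infty(0,\infty;L^2)$, $\nabla u\in L^2(\R^3\times(0,\infty))$, and $p=\Ri_i\Ri_j(u_iu_j)$; see~\cite[Appendix]{CKN} and~\cite{LR}. We call it a \emph{suitable Leray solution}. Second, if $V_0\in\bigcap_mH^m$ is divergence-free and axisymmetric without swirl, then there is a global smooth solution $V\in\bigcap_mC([0,\infty);H^m)$ with the same symmetry~\cite{La,UY,LMNP}.

\section{Properties of covers}\label{sec_cover}
The first lemma rests on a variant of the separation of layers in~\cite[Lemma~3.1]{BKO}.

\begin{lemma}[The radius function of a cover]\label{lem_rho}
For each cover $\CC$ there is a radius function $\rho$ with $\rho(x)\sim r_B$ whenever $x\in B\in\CC$. For $f\ge0$ and $q\ge0$,
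\[
\sup_{B\in\CC}r_B^{-q}\int_Bf\sim_q\sup_x\rho(x)^{-q}\int_{B_x}f .
\]
In particular, $\|v\|_M^2\sim\nn{|v|^2}$ and $\alpha_t+\beta_t\sim\E_t$.
\end{lemma}

\begin{proof}
A ball of radius at least $s$ that meets $B(x,R)$ contains a ball of radius $s$ with center within $R+s$ of $x$. Since the overlap of $\CC$ is bounded, a comparison of volumes shows that $\CC$ is locally finite. It also follows that three disjoint balls of radii at least $s$ cannot all come within $s/10$ of a point $x$. Otherwise the centers $c_i$ of the smaller balls would satisfy
\[
12s^2\le\sum_{i<j}|c_i-c_j|^2\le3\sum_i|c_i-x|^2\le9(1.1s)^2<11s^2 .
\]

Let $x\in B\in\CC$ and $y\in B'\in\CC$, with $|x-y|\le\eta^{-4}r_B/10$. The segment $[x,y]$ is connected. Hence there is a chain $B=B^0,\dots,B^m=B'$ of balls of $\CC$ meeting $[x,y]$ in which consecutive balls meet. Take a shortest chain. If $m\ge4$, then $B^0,B^2,B^4$ are disjoint and have radii at least $\eta^{-4}r_B$, which we have excluded. Thus $r_{B'}\ge\eta^{-3}r_B$. Consequently, the radius function
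\[
\rho(x)\coloneqq\inf_{B'\in\CC}\big(r_{B'}+\tfrac1{10}\dist(x,B')\big)
\]
satisfies $\eta^{-4}r_B/100\le\rho\le r_B$ on each $B\in\CC$.

Each $B\in\CC$ is now covered by a bounded number of balls $B_x$ with $x\in B$. Conversely, the balls of $\CC$ meeting a given $B_x$ have radii comparable to $\rho(x)$, so their number is bounded. This gives the equivalence of the suprema.
\end{proof}

\begin{remark}\label{rem_cover}
Every radius function $\rho$ arises in this way, up to constants. Take a maximal disjoint family of balls $B(x_j,\rho(x_j)/4)$. Then the closures of the balls $B_{x_j}$ form a cover.
\end{remark}

For the rest of this section $\rho$ is any radius function, and
\[
d(x,y)\coloneqq\rho(x)+\rho(y)+|x-y|\sim\rho(x)+|x-y| .
\]

\begin{lemma}\label{lem_int}
For $f\ge0$ we have
\begin{align}
\int f&\sim\int\Big(\rho(x)^{-2}\int_{B_x}f\Big)\dd\mu(x),\label{avg}\\
s^{-3}\int_{B(x,s)}f+s\int_{|x-y|\ge s}\frac{f(y)}{|x-y|^4}\dd y&\lec\nn f\qquad\text{for }s\ge\rho(x),\label{dens}\\
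\int_{|x-y|\le2L}\frac{f(y)}{d(x,y)^3}\dd y&\lec\nn f\log L\qquad\text{for }L\ge2 .\label{log}
\end{align}
\end{lemma}

\begin{proof}
The set $\{x:y\in B_x\}$ lies between $\frac12B_y$ and $2B_y$, and $\rho\sim\rho(y)$ on it. So \eqref{avg} follows from Fubini's theorem. If $s\ge\rho(x)$ and $B_z$ meets $B(x,s)$, then $|z-x|\le3s$. Since $\rho\ge1$, \eqref{avg} gives $\int_{B(x,s)}f\lec s^3\nn f$. The other bounds follow from this one by summing over dyadic annuli.
\end{proof}

Our main tool is the averaging operator
\[
\A f(x)\coloneqq\int\kappa(x,y)f(y)\dd y,\qquad\kappa(x,y)\coloneqq\frac{\rho(x)\rho(y)}{d(x,y)^4}\le\frac1{(1+|x-y|)^2}.
\]

\begin{lemma}\label{lem_A}
There is an absolute constant $C_0\ge1$ such that, for $f\ge0$ with $\nn f<\infty$,
\begin{gather}
C_0^{-1}\A f(x)\le\A f(x')\le C_0\A f(x)\quad\text{for }x'\in B_x,\qquad|\nabla\A f|\lec\rho^{-1}\A f,\label{A1}\\
\rho(x)^{-2}\int_{4B_x}f\lec\A f(x)\lec\nn f,\qquad\int\A f\dd\mu\lec\int f .\label{A2}
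\end{gather}
Moreover, for a matrix field $f$,
\begin{equation}\label{A3}
\|\Pi^{2B_x}f\|_{L^2(2B_x)}\lec\|f\|_{L^2(4B_x)}+\rho(x)^{3/2}\A|f|(x).
\end{equation}
\end{lemma}

\begin{proof}
We have $|\nabla_x\log\kappa|\lec1/\rho(x)$, which gives \eqref{A1}. The first bound in \eqref{A2} holds because $\kappa(x,y)\sim\rho(x)^{-2}$ for $y\in4B_x$. Next, $\kappa$ is symmetric and
\[
\int\kappa(x,y)\dd\mu(y)\le\int\frac{\rho(x)\dd y}{(\rho(x)+|x-y|)^4}\lec1 .
\]
This gives the last bound in \eqref{A2}. It also gives the middle one, by \eqref{avg} applied to $\kappa(x,\cdot)f$, since $\kappa(x,\cdot)\sim\kappa(x,y)$ on $B_y$. For \eqref{A3}, use the $L^2$ boundedness of $\Ri_i\Ri_j$ and the estimate
\[
|K_{ij}(x'-y)-K_{ij}(x-y)|\lec\rho(x)d(x,y)^{-4}\le\kappa(x,y)\qquad(x'\in2B_x,\ y\notin4B_x).\qedhere
\]
\end{proof}

\section{A~priori estimates}\label{sec_apriori}
We work on the time interval $[0,1]$. Other intervals will be reached by scaling.

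\begin{theorem}[A~priori estimate]\label{thm_apriori}
There are absolute constants $\eps\in(0,1)$ and $C$ with the following property. Let $\rho\ge1/\eps$ be a radius function, and let $u$ be a suitable Leray solution with datum $u_0$.
\begin{enumerate}
\item[(a)] If $\nn{|u_0|^2}\le\eps^3$, then $\E_1\le C\nn{|u_0|^2}$.
\item[(b)] If $|u_0|^2\le f_0+f_1$, where $f_0,f_1\ge0$, $\nn{f_0}\le\eps^3$, and $\int f_1\le E$, then $\E_1\le(2+E)^C$.
\end{enumerate}
\end{theorem}

Implicit constants in this section are independent of $\eps$. Set
\[
F\coloneqq|u|^2+|\nabla u|^2,\qquad G(x,t)\coloneqq\int_0^t\A F(x,s)\dd s .
\]
We first control the energy in a ball by $G$, which depends linearly on $F$.

\begin{lemma}[Estimate in one ball]\label{lem_ball}
For all $x$ and $t$,
\begin{equation}\label{ball}
\E(x,t)\lec\A(|u_0|^2)(x)+\rho(x)^{-2}G(x,t)+G(x,t)^2 .
\end{equation}
\end{lemma}

\begin{proof}
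Write $\rho=\rho(x)$. Take $\zeta\in C_c^\infty(2B_x;[0,1])$ with $\zeta=1$ on $B_x$ and $|\nabla^j\zeta|\lec\rho^{-j}$ for $j=1,2$. By \eqref{GN}, \eqref{A2}, and \eqref{A3}, at almost every time,
\begin{equation}\label{L4}
\|u\|_{L^4(4B_x)}^2+\|p-p_{2B_x}\|_{L^2(2B_x)}\lec\rho^2\A F(x).
\end{equation}
We use \eqref{lei} with $\phi=\zeta^2$. Since $\dv u=0$, we may subtract $p_{2B_x}$ from $p$, so that
\[
\Big|\int|u|^2\Delta\zeta^2\Big|\lec\A F(x),\qquad\Big|\int(|u|^2+2p)\,u\cdot\nabla\zeta^2\Big|\lec\rho\|\zeta u\|_2\,\A F(x).
\]
With $Y\coloneqq\rho^{-2}\sup_{s\le t}\|\zeta u(s)\|_2^2$ we obtain
\[
Y+\rho^{-2}\int_0^t\|\zeta\nabla u\|_2^2\lec\A(|u_0|^2)(x)+\rho^{-2}G(x,t)+Y^{1/2}G(x,t).
\]
Young's inequality gives \eqref{ball}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_apriori}(a)]
Let $\delta\coloneqq\nn{|u_0|^2}$ and $g(t)\coloneqq\sup_xG(x,t)$. The function $g$ is continuous and $g(0)=0$, because $\kappa\le1$ and $F\in L^1(\R^3\times(0,1))$. By \eqref{A2} and \eqref{ball},
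\[
g(t)\lec\E_t\lec\delta+\eps^2g(t)+g(t)^2\qquad(t\le1).
\]
For small $\eps$, a continuity argument gives $g(1)\lec\delta$. Hence $\E_1\lec\delta$.
\end{proof}

\subsection{A cutoff that depends on the solution}
We turn to part (b). Fix a smooth non-decreasing function $\Theta$ with $\Theta=0$ on $(-\infty,1]$ and $\Theta=1$ on $[2,\infty)$. For $t\in[0,1]$ define
\begin{gather*}
D(\cdot,t)\coloneqq\A\Big(\eps^{-1}|u_0|^2+\int_0^tF\dd s\Big),\qquad\phi\coloneqq\Theta(D/\eps),\qquad\Omega(t)\coloneqq\{x:D(x,t)>\eps/C_0\},\\
X(t)\coloneqq\int|u(t)|^2\phi(t),\qquad N(t)\coloneqq\mu(\Omega(t)),\qquad Z\coloneqq2+X+N .
\end{gather*}
The function $D$ is continuous and non-decreasing in $t$. Since $u$ has finite energy, $D(x,1)\to0$ as $|x|\to\infty$. Thus $\phi$ has compact support and $Z$ is bounded on $[0,1]$. By \eqref{A1},
\begin{equation}\label{dphi}
|\nabla\phi|\lec\rho^{-1},\qquad0\le\p_t\phi\lec\eps^{-1}\A F,\qquad\phi=0\ \text{ on }B_x\times[0,t]\ \text{ if }x\notin\Omega(t).
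\end{equation}

Let $J_x\coloneqq\{t\in[0,1]:D(x,t)\le2C_0\eps\}$. By \eqref{A1}, $\phi=1$ on $B_x\times([0,1]\setminus J_x)$. If $J_x$ is not empty, it is an interval $[0,t_x]$, and $\A(|u_0|^2)(x)\lec\eps^2$. Lemma~\ref{lem_ball} then gives
\begin{equation}\label{good}
G(x,t_x)\lec\eps,\qquad\E(x,t_x)\lec\eps^2 .
\end{equation}
Therefore, for every $t\in[0,1]$,
\begin{equation}\label{out}
\nn{(1-\phi)|u|^2(t)}+\Big\langle\int_0^1(1-\phi)F\dd s\Big\rangle\lec\eps^2,\qquad\nn{|u||\nabla\phi|(t)}\lec1 .
\end{equation}
For the last bound we used $\int_{B_x}|u||\nabla\phi|\lec\rho(x)^{1/2}\|u\|_{L^2(B_x)}\lec\eps\rho(x)^{3/2}$ for $t\in J_x$.

The next lemma is proved in Section~\ref{sec_press}.

\begin{lemma}[Pressure estimate]\label{lem_press}
For $t\in[0,1]$,
\[
\Big|\int_0^t\!\!\int p\,u\cdot\nabla\phi\Big|\lec\eps^2N(t)+\int_0^tZ\log Z .
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm_apriori}(b)]
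\emph{Step 1: the size of $\Omega(t)$.} By \eqref{A2} and \eqref{out},
\[
D(\cdot,t)\le C\eps^2+\A\Big(\eps^{-1}f_1+\int_0^t\phi F\dd s\Big).
\]
For small $\eps$, the last term exceeds $\eps/(2C_0)$ on $\Omega(t)$. Chebyshev's inequality and \eqref{A2} yield
\begin{equation}\label{Nbound}
\eps^2N(t)\lec E+\eps\int_0^t\!\!\int\phi F .
\end{equation}

\emph{Step 2: the energy in $\Omega(t)$.} In \eqref{lei}, write $\int|u|^2\Delta\phi=-\int\nabla|u|^2\cdot\nabla\phi$. In this form the inequality extends to our $\phi$ by mollification. Indeed, $\phi$ is continuous with compact support, $\nabla\phi\in L^\infty$, and $\p_t\phi\in L^1(0,1;C_0(\R^3))$. Thus
\[
X(t)+2\int_0^t\!\!\int\phi|\nabla u|^2\le X(0)+\int g+2\int_0^t\!\!\int p\,u\cdot\nabla\phi,
\]
where
\[
g\coloneqq\int_0^t\big(|u|^2\p_t\phi+F|\nabla\phi|+|u|^3|\nabla\phi|\big)\dd s .
\]
On $B_x$, only times in $J_x$ contribute to $g$. By \eqref{dphi}, \eqref{A1}, \eqref{L4}, and \eqref{good},
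\begin{equation}\label{gbound}
\rho(x)^{-2}\int_{B_x}g\lec\eps^{-1}\E(x,t_x)G(x,t_x)+\E(x,t_x)+\E(x,t_x)^{1/2}G(x,t_x)\lec\eps^2 .
\end{equation}
Also $g=0$ on $B_x$ if $x\notin\Omega(t)$. So \eqref{avg} gives $\int g\lec\eps^2N(t)$. In the same way $X(0)\lec E+\eps^3N(0)$. We now use Lemma~\ref{lem_press} and \eqref{Nbound}, and add $\int_0^tX$ to both sides, to get
\[
X(t)+\int_0^t\!\!\int\phi F\lec E+\eps\int_0^t\!\!\int\phi F+\int_0^tZ\log Z .
\]

\emph{Step 3: conclusion.} Fix $\eps$ so small that the second term on the right can be absorbed. Using \eqref{Nbound} once more, we find
\[
Z(t)+\int_0^t\!\!\int\phi F\le U(t)\coloneqq C_\eps\Big(2+E+\int_0^tZ\log Z\Big),
\]
with $C_\eps\ge1$. Then $U'\le C_\eps U\log U$, so $\log U(1)\le e^{C_\eps}\log U(0)$. Finally, \eqref{out} gives $\E_1\lec\eps^2+U(1)$.
\end{proof}

\subsection{The pressure estimate}\label{sec_press}
\begin{proof}[Proof of Lemma~\ref{lem_press}]
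We first work at a fixed time. If $\phi(y)>0$, then $B_y\subset\Omega$ by \eqref{A1}, and so $\rho(y)^2\lec N$. Consequently,
\begin{equation}\label{vol}
|\{\phi>0\}|\lec N^{3/2}.
\end{equation}
Let $L\coloneqq C_1Z$, where the absolute constant $C_1\ge1$ is so large that $5\rho(x)\le L$ whenever $B_x$ meets $\{\phi>0\}$. Take $\theta\in C_c^\infty(B(0,2);[0,1])$ with $\theta=1$ on $B(0,1)$, and split
\[
p=p_{\rm near}+p_{\rm far},\qquad p_{\rm far}\coloneqq\big((1-\theta(\cdot/L))K_{ij}\big)*(u_iu_j).
\]

\emph{The far part.} We write $|u|^2=\phi|u|^2+(1-\phi)|u|^2$ and use \eqref{dens} and \eqref{out}. For $x\in\{\phi>0\}$ this gives
\[
|\nabla p_{\rm far}(x)|\lec\int_{|x-y|\ge L}\frac{|u(y)|^2}{|x-y|^4}\dd y\lec\frac X{L^4}+\frac1L\lec\frac1Z .
\]
Since $\dv u=0$, \eqref{vol} yields
\[
\Big|\int p_{\rm far}\,u\cdot\nabla\phi\Big|=\Big|\int\phi\,u\cdot\nabla p_{\rm far}\Big|\lec X^{1/2}N^{3/4}Z^{-1}\le Z .
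\]

\emph{The near part.} Set
\[
P(x)\coloneqq\int_{|x-y|\le2L}\frac{|u(y)|^2}{d(x,y)^3}\dd y .
\]
Suppose that $B_x$ meets $\{\phi>0\}$, and let $x'\in B_x$. Then $|x'-y|\le L$ for $y\in4B_x$, and $|x'-y|\sim d(x',y)$ for $y\notin4B_x$. Hence, with an absolute constant $C_2$,
\[
|p_{\rm near}|\le|\Ri_i\Ri_j(u_iu_j1_{4B_x})|+C_2P\qquad\text{on }B_x .
\]
By \eqref{L4}, the function $\tilde p\coloneqq(|p_{\rm near}|-C_2P)_+$ satisfies $\|\tilde p\|_{L^2(B_x)}\lec\rho(x)^2\A F(x)$ for these $x$. For all other $x$ we have $\nabla\phi=0$ on $B_x$. So $\tilde p$ can be treated exactly like the factor $|u|^2$ in the cubic term of \eqref{gbound}, and
\[
\int_0^t\!\!\int\tilde p\,|u||\nabla\phi|\lec\eps^2N(t).
\]

It remains to estimate $\int Pw$ at a fixed time, where $w\coloneqq|u||\nabla\phi|$. By \eqref{out}, \eqref{dphi}, and \eqref{avg}, we have $\nn w\lec1$ and $\int w\lec N$. We split $|u|^2$ as before, and apply \eqref{log} in $x$ to the first part and in $y$ to the second:
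\[
\int Pw=\iint_{|x-y|\le2L}\frac{w(x)|u(y)|^2}{d(x,y)^3}\dd x\dd y\lec\Big(\nn wX+\nn{(1-\phi)|u|^2}\int w\Big)\log L\lec Z\log Z .\qedhere
\]
\end{proof}

\section{Construction of solutions}\label{sec_constr}
\subsection{Truncation along streamlines}
Let $\varphi_n\ge0$ be a standard mollifier supported in $B(0,1/n)$. The next lemma treats a divergence-free field as a superposition of curves, a point of view familiar from~\cite{Sm}.

\begin{lemma}\label{lem_trunc}
Let $u_0\in M$ be divergence-free. There are divergence-free $g_n\in L^2$ such that $g_n\to u_0$ in $L^2_{\rm loc}$ and
\[
|g_n|\le|\varphi_n*u_0|+|w_n|,\qquad\|w_n\|_2\le1/n .
\]
\end{lemma}

\begin{proof}
Fix $n$. The field $v\coloneqq\varphi_n*u_0$ is smooth and divergence-free. It grows at most linearly, because $\|u_0\|_{L^2(B(x,1))}\lec\rho(x)\|u_0\|_M$. Its flow $\Phi_s$ is therefore defined for all $s\in\R$ and preserves volume. For an integer $m\ge1$, set
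\[
\vartheta(x)\coloneqq\inf\{|s|:|\Phi_s(x)|\le n\}\in[0,\infty],\qquad\chi\coloneqq(1-\vartheta/m)_+,\qquad\Sigma_m\coloneqq\{\vartheta\le m\}.
\]
The sets $\Sigma_m$ are compact, and $\Sigma_{m+1}=\bigcup_{j=-m}^m\Phi_j(\Sigma_1)$. Thus $|\Sigma_{m+1}|\le3m|\Sigma_1|$. Moreover, $|\chi\circ\Phi_{-s}-\chi|\le m^{-1}|s|1_{\Sigma_{m+1}}$ for $|s|\le1$. For $\psi\in C_c^\infty(\R^3)$, a change of variables and the Sobolev inequality give
\[
\Big|\int\chi v\cdot\nabla\psi\Big|=\lim_{s\to0}\Big|\int\frac{\chi\circ\Phi_{-s}-\chi}s\,\psi\Big|\le\frac{|\Sigma_{m+1}|^{5/6}}m\|\psi\|_6\lec m^{-1/6}|\Sigma_1|^{5/6}\|\nabla\psi\|_2 .
\]
Write the Helmholtz decomposition of $\chi v\in L^2$ as $g_n+w_n$, with $\dv g_n=0$. The last estimate shows that the gradient part satisfies $\|w_n\|_2\le1/n$ if $m$ is large. Since $0\le\chi\le1$ and $\chi=1$ on $B(0,n)$, the lemma follows.
\end{proof}

\subsection{Compactness}
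The following argument is standard. We allow the radius function to vary for later use.

\begin{lemma}\label{lem_compact}
Let $u_n$ be local energy solutions on $[0,T]$, and let $\rho_n$ be radius functions. Assume that $\rho_n(0)+\E_T^{\rho_n}[u_n]\le K$ and that $u_n(0)\to u_0$ in $L^2_{\rm loc}$. Then, along a subsequence, $\rho_n\to\rho$ locally uniformly and $u_n\to u$ in $L^3(B\times(0,T))$ for every ball $B$. The limit $u$ is a local energy solution with datum $u_0$, and $\E_t^\rho[u]\le\liminf_n\E_t^{\rho_n}[u_n]$ for $t\le T$.
\end{lemma}

\begin{proof}
The convergence of $\rho_n$ follows from the Arzel\`a--Ascoli theorem. By \eqref{dens}, $u_n$ is bounded in $L^\infty(0,T;L^2(B))\cap L^2(0,T;H^1(B))$, hence in $L^{10/3}(B\times(0,T))$, for every ball $B$. For $S\ge1$, define on $B(0,S)$
\[
\mathcal P[v]\coloneqq\Pi^{B(0,S)}(v\otimes v)-\int_{2\le|y|<2S}K_{ij}(y)v_iv_j\dd y .
\]
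This does not depend on $S$, and on any ball $B$ it differs from $\Pi^B(v\otimes v)$ by a function of time. Adding a function of time to $p_n$, we may thus assume that $p_n=\mathcal P[u_n]$. By \eqref{dens}, on a fixed ball $B$ and for large $S$, the region $|y|\ge2S$ contributes at most $C_BK/S$ to $p_n$. By the Calder\'on--Zygmund inequality, the remaining terms form a bounded linear map of $u_n\otimes u_n$ from $L^{3/2}(B(0,2S))$ to $L^{3/2}(B)$.

Hence $p_n$ is bounded in $L^{3/2}(B\times(0,T))$, and $\p_tu_n$ is bounded in $L^{3/2}(0,T;W^{-1,3/2}(B))$. By the Aubin--Lions lemma and a diagonal argument, a subsequence converges to some $u$ in $L^3(B\times(0,T))$, weakly in $L^2(0,T;H^1(B))$, and in $C([0,T];L^2_{\rm weak}(B))$, for every $B$. The bound on $\E^\rho_t[u]$ follows by lower semicontinuity. Letting $n\to\infty$ and then $S\to\infty$ in the splitting above, we see that $p_n\to\mathcal P[u]$ in $L^{3/2}(B\times(0,T))$. We can now pass to the limit in \eqref{nse} and \eqref{lei}.
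\end{proof}

\subsection{The conclusion of the proof of Theorem~\ref{thm_exist}}
We may assume that $u_0\ne0$. Take $\rho$ from Lemma~\ref{lem_rho} and $g_n$ from Lemma~\ref{lem_trunc}, and let $u_n$ be a suitable Leray solution with datum $g_n$. Given $T>0$, set
\[
\lambda\coloneqq T^{1/2},\qquad R\coloneqq\max\{1,\lambda/\eps\},\qquad\rho_R\coloneqq\max\{\rho,R\}.
\]
Then $\E_T^\rho\le R^2\E_T^{\rho_R}$, and $\nn f_{\rho_R}\lec R\nn f_\rho$ by \eqref{dens}. We apply Theorem~\ref{thm_apriori} to the solution $\lambda u_n(\lambda x,\lambda^2t)$ and the radius function $\lambda^{-1}\rho_R(\lambda x)\ge1/\eps$. This rescaling multiplies both $\nn{|g_n|^2}_{\rho_R}$ and $\E_T^{\rho_R}$ by $\lambda$.

For $S>0$, Jensen's inequality gives $|g_n|^2\le f_0+f_1$ with
\[
f_0\coloneqq2\varphi_n*(|u_0|^21_{\{|x|>S\}}),\qquad f_1\coloneqq2\varphi_n*(|u_0|^21_{\{|x|\le S\}})+2|w_n|^2 .
\]
Here $\int f_1$ is bounded uniformly in $n$. By \eqref{A2},
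\begin{equation}\label{f0}
\lambda\nn{f_0}_{\rho_R}\lec\lambda\nn{|u_0|^21_{\{|x|>S\}}}_{\rho_R}\lec\lambda R\,\|u_01_{\{|x|>S\}}\|_M^2 .
\end{equation}
If $T<T_*$, then $\lambda R[u_0]^2\le c^{1/2}+c/\eps$. So $\lambda\nn{f_0}_{\rho_R}\le\eps^3$ if $c=c(\sigma,\eta)$ is small and $S$ is large. If $r_B\to\infty$, then the set $\{\rho<R\}$ is bounded, and the factor $R$ can be dropped from the right side of \eqref{f0} for large $S$. In that case it suffices that $T<c[u_0]^{-4}$.

Theorem~\ref{thm_apriori}(b) now gives $\sup_n\E_T^\rho[u_n]<\infty$ for every $T<T_*$. Lemma~\ref{lem_compact} and a diagonal argument as $T\uparrow T_*$ produce the solution $(u,\mathcal P[u])$.

Finally, take $T=T_0$, and assume $c\le\eps^2$, so that $R=1$. For large $n$ we have $\nn{|g_n|^2}_\rho\lec\|u_0\|_M^2$, and hence $\lambda\nn{|g_n|^2}_\rho\lec c^{1/2}$. For small $c$, Theorem~\ref{thm_apriori}(a) gives $\E^\rho_{T_0}[u_n]\lec\|u_0\|_M^2$. This proves \eqref{apr}.\qed

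\section{Data with finite lifespan}\label{sec_blowup}
\subsection{Weak--strong uniqueness}
We first check that the usual relative energy argument (cf.~\cite{LR}) works for every radius function.

\begin{lemma}\label{lem_unique}
Let $V\in\bigcap_mC([0,T];H^m)$ solve \eqref{nse}. Let $u$ be a local energy solution on $[0,T]$ with the same datum, and with $\E_T^\rho[u]<\infty$ for some radius function $\rho$. Then $u=V$.
\end{lemma}

\begin{proof}
Let $w\coloneqq u-V$, let $\tilde p$ be the difference of the pressures, and let $Y(t)\coloneqq\E_t^\rho[w]<\infty$. Constants in this proof may depend on $V$ and $Y(T)$. Take $\zeta$ as in Lemma~\ref{lem_ball}. We combine \eqref{lei} for $u$, the equation for $V$ multiplied by $w\zeta^2$, and the equation for $u$ tested with $V\zeta^2$. This gives
\[
\int|w(t)|^2\zeta^2+2\int_0^t\!\!\int|\nabla w|^2\zeta^2\le\int_0^t\!\!\int\Big(|w|^2\Delta\zeta^2+(|w|^2u+2\tilde pw)\cdot\nabla\zeta^2-2\zeta^2(w\cdot\nabla V)\cdot w\Big).
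\]
Apply \eqref{A3} to $w\otimes w+V\otimes w+w\otimes V$. After subtracting a function of time from $\tilde p$, we get
\[
\|\tilde p\|_{L^2(2B_x)}\lec\|w\|_{L^4(4B_x)}^2+\rho(x)^{3/2}Y^{1/2}.
\]
Here we used that $V$ and $\nn{|V|^2}$ are bounded. Since $\|w\|_{L^2(4B_x)}\lec\rho(x)Y^{1/2}$, it follows that
\[
Y(t)\le C\int_0^tY+C\sup_x\rho(x)^{-2}\int_0^t\|w\|_{L^4(4B_x)}^2\le C'\gamma Y(t)+C_\gamma\int_0^tY,
\]
by \eqref{GN} and \eqref{A2}. We take $\gamma$ small and apply Gronwall's inequality.
\end{proof}

\subsection{The motion of a viscous vortex ring}
We use cylindrical coordinates $(r,\theta,z)$ and write $x=(x',z)$. A \emph{ring datum} is a field
\[
V_0=\curl(-\Delta)^{-1}(r\xi_0e_\theta),\qquad0\le\xi_0\in C_c^\infty(\R^3)\text{ axisymmetric}.
\]
We measure its size by $|V_0|_*\coloneqq\sup\xi_0+\int r^2\xi_0$. The class of ring data is closed under sums, positive multiples, dilations, and translations along the axis.

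Let $V=V^re_r+V^ze_3$ be the global smooth solution with datum $V_0$. Its vorticity is $\omega=r\xi e_\theta$, where $r\xi=\p_zV^r-\p_rV^z$ and
\begin{equation}\label{xi}
\p_t\xi+V\cdot\nabla\xi=r^{-3}\p_r(r^3\p_r\xi)+\p_z^2\xi .
\end{equation}
The right side is the Laplacian on $\R^4\times\R$, so $0\le\xi\le\sup\xi_0$ by the maximum principle. Standard weighted energy estimates for the vorticity equation show that $\omega(t)$ is a Schwartz function, locally uniformly in $t$. Since $\int\omega=0$, the potential $\Psi\coloneqq(-\Delta)^{-1}\omega$ satisfies $\nabla^j\Psi=O(|x|^{-2-j})$, and $V=\curl\Psi=O(|x|^{-3})$. This justifies the integrations by parts below.

Precise descriptions of the motion of thin rings are given in~\cite{GS,GJZ}. We need much less information, but we need it up to the diffusive time. We use a localized form of the classical formula for the motion of the center of impulse~\cite[Ch.~VII]{Lamb}. Its sign is determined by a symmetrization of the Biot--Savart law, a common device in vortex dynamics (see, e.g.,~\cite{CJ}).

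\begin{lemma}[Flux of impulse]\label{lem_flux}
Let $\chi=\chi(z)$ be smooth and non-decreasing, with $\chi'$ compactly supported. Then
\[
\frac{\mathrm d}{\mathrm dt}\int r^2\xi\chi=\mathcal F+\int(r^2\xi-rV^rV^z)\chi'',\qquad\text{where}\quad\frac12\int|V|^2\chi'\le\mathcal F\le2\int|V|^2\chi' .
\]
In particular, the impulse $I\coloneqq\int r^2\xi$ is constant.
\end{lemma}

\begin{proof}
By \eqref{xi}, the derivative equals $\int(2r\xi V^r\chi+r^2\xi V^z\chi'+r^2\xi\chi'')$. We integrate by parts in $r$, using $r\xi=\p_zV^r-\p_rV^z$ and $\p_r(rV^r)=-r\p_zV^z$. On each horizontal plane this gives
\[
2\int r\xi V^r\dd x'=\p_z\int\big((V^r)^2-(V^z)^2\big)\dd x',\qquad\int r^2\xi V^z\dd x'=\p_z\int rV^rV^z\dd x'+\int(V^z)^2\dd x' .
\]
The identity follows, with
\[
\mathcal F=\int\big(2(V^z)^2-(V^r)^2\big)\chi'=\frac12\int|V|^2\chi'+3\int r\xi V^r\chi .
\]
The upper bound is clear. For the lower bound, note that $r\xi V^r=-\omega\cdot\p_z\Psi$. Symmetrizing in $x$ and $y$, we get
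\[
\int r\xi V^r\chi=\frac1{8\pi}\iint\big(\chi(x_3)-\chi(y_3)\big)(x_3-y_3)\,\xi(x)\xi(y)\,\frac{x'\cdot y'}{|x-y|^3}\dd x\dd y .
\]
The product in front of the fraction is non-negative, and it is unchanged when $y$ is replaced by $\bar y=(-y',y_3)$. Since $x'\cdot y'\,(|x-y|^{-3}-|x-\bar y|^{-3})\ge0$, the integral is non-negative.
\end{proof}

\begin{lemma}[Location of the energy]\label{lem_loc}
If $|V_0|_*\le\Lambda$, then at all times $\|\omega\|_2^2+\int(1+r)|V|^2\lec\Lambda^2$. Moreover, for every Lipschitz $f\colon\R^3\to[0,1]$,
\[
\int f|V|^2\lec\Lambda^{3/2}\Big(\int r^2\xi f\Big)^{1/2}+\Lambda^2\|\nabla f\|_\infty .
\]
\end{lemma}

\begin{proof}
We have $\|f\omega\|_2^2\le\Lambda\int r^2\xi f$, and in particular $\|\omega\|_2\le\Lambda$. Since $\omega$ is odd in $x'$, its Fourier transform satisfies $|\hat\omega(k)|\lec|k|\int r|\omega|=|k|I$. Treating $|k|\le1$ and $|k|>1$ separately, we get $\|\Psi\|_{H^2}\lec\Lambda$. Hence $\|\Psi\|_2+\|\Psi\|_\infty+\|V\|_2\lec\Lambda$. For any Lipschitz function $f$,
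\[
\int f|V|^2=\int\Psi\cdot\curl(fV)=\int f\,\Psi\cdot\omega+\int\Psi\cdot(\nabla f\times V).
\]
For $f=r$, the right side is at most $\|\Psi\|_\infty I+\|\Psi\|_2\|V\|_2\lec\Lambda^2$. For $0\le f\le1$ we use the Cauchy--Schwarz inequality in both terms.
\end{proof}

From now on we fix a ring datum $W$ with $\|W\|_2=1$ and with vorticity supported in $B(0,1)$.

\begin{proposition}[Passage of a ring]\label{prop_ring}
There are $\tau,c_1\in(0,1)$ with the following property. Let $\Lambda\ge1$, $b\coloneqq c_1\Lambda$, and $c_1^{-1}\Lambda^{2/3}\le h\le b/2$. Let $V(0)=\Lambda W+W_1$, where $W_1$ is a ring datum with $|W_1|_*\le c_1\Lambda$. Then
\begin{equation}\label{pass}
\int_0^\tau\!\!\int_{\{|z-b|\le h,\ r\le h^{1/2}\}}|V|^2\ge hb .
\end{equation}
\end{proposition}

\begin{proof}
Implicit constants depend only on $W$, and $c_1$ is small. We have $|V(0)|_*\lec\Lambda$. By Lemma~\ref{lem_loc}, $\|W_1\|_2\lec c_1\Lambda$ and $\frac{\mathrm d}{\mathrm dt}\|V\|_2^2=-2\|\omega\|_2^2\ge-C\Lambda^2$. So there is $\tau\in(0,1)$, independent of $c_1$, such that
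\begin{equation}\label{elow}
\|V(t)\|_2^2\ge\Lambda^2/2\qquad(t\le\tau).
\end{equation}

Let $\chi$ be smooth and non-decreasing, with $\chi=0$ on $(-\infty,-1]$ and $\chi=1$ on $[1,\infty)$. Set $\chi_s(z)\coloneqq\chi((z-s)/h)$ and $Q_s(t)\coloneqq\int r^2\xi\chi_s\in[0,I]$. Since $\Lambda^2/h^2\le c_1\Lambda$, Lemmas~\ref{lem_flux} and~\ref{lem_loc} give, for $t\le\tau$,
\begin{equation}\label{Q}
\frac12\int_0^t\!\!\int|V|^2\chi_s'-Cc_1\Lambda\le Q_s(t)-Q_s(0)\le2\int_0^t\!\!\int|V|^2\chi_s'+Cc_1\Lambda .
\end{equation}

Suppose that \eqref{pass} fails. By Lemma~\ref{lem_loc}, the energy in $\{r>h^{1/2}\}$ is at most $C\Lambda^2h^{-1/2}\le Cc_1h\Lambda$. Hence $\int_0^\tau\!\int|V|^2\chi_b'\lec c_1\Lambda$. On $B(0,1)$ we have $\chi_b=0$ and $\chi_{-2h}=1$, so $Q_b(0)\le c_1\Lambda$ and $I-Q_{-2h}(0)\le c_1\Lambda$. We use the upper bound in \eqref{Q} with $s=b$ and the lower bound with $s=-2h$. For $t\le\tau$ this yields
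\[
\int_{\{z\notin[-3h,b+h]\}}r^2\xi\le Q_b(t)+I-Q_{-2h}(t)\lec c_1\Lambda .
\]
Apply Lemma~\ref{lem_loc} with a function $f(z)$ that vanishes on $[-3h,b+h]$, equals $1$ outside $[-4h,b+2h]$, and satisfies $|f'|\le1/h\le c_1$. It shows that the energy outside the slab $\{-4h\le z\le b+2h\}$ is at most $Cc_1^{1/2}\Lambda^2$. By \eqref{elow}, the energy in this slab is at least $\Lambda^2/4$ for all $t\le\tau$.

Finally, integrate the lower bound in \eqref{Q}, with $t=\tau$, over $s\in[-5h,b+3h]$. This interval has length at most $5b$, and the integral of $\chi_s'(z)$ over it equals $1$ for $z$ in the slab. Therefore
\[
\tau\Lambda^2/8\le5b\,(I+Cc_1\Lambda)\lec c_1\Lambda^2,
\]
which is false for small $c_1$.
\end{proof}

The next lemma bounds the energy that a Morrey-type norm allows in the same cylinder.

\begin{lemma}\label{lem_tube}
Let $\rho$ be a radius function, let $y$ lie on the $z$-axis, and let $\lambda>0$, $q\ge2$, and $h\ge\max\{\lambda,\rho(y)\}$. Then the cylinder $S=\{|z-y_3|\le h,\ r\le(\lambda h)^{1/2}\}$ satisfies
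\[
\int_Sf\lec_q(1+\lambda)h^q\sup_x\rho(x)^{-q}\int_{B_x}f\qquad(f\ge0).
\]
\end{lemma}

\begin{proof}
If $B_x$ meets $S$, then $|x-y|\le4h$ and $\max\{1,|x'|-(\lambda h)^{1/2}\}\le\rho(x)\le2h$. Such $x$ with $|x'|\le2(\lambda h)^{1/2}$ form a set of $\mu$-measure at most $C\lambda h^2$. The others satisfy $\rho(x)\ge|x'|/2$, so they form a set of $\mu$-measure at most $Ch^2$. Now apply \eqref{avg} to $f1_S$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm_blowup}}
Constants may now depend on $\CC$, but not on the parameter $\lambda$ below. Let $\rho$ be given by Lemma~\ref{lem_rho}.

\medskip\noindent\emph{Step 1: one ring.} Choose $x_k\in B_k$ and $y_k\in B_k'$ on the line in \eqref{H}. Under \eqref{H2} we take $y_k=0$. Then $\rho(y_k)/\rho(x_k)\to0$, so $\rho(x_k)\to\infty$. By \eqref{H} and the Lipschitz bound on $\rho$,
\[
\ell_k\coloneqq|x_k-y_k|\sim\rho(x_k)\qquad\text{and}\qquad|x_k|\ge5\rho(x_k)
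\]
for large $k$. After passing to a subsequence and changing coordinates, we may assume that the line is the $z$-axis and that $y_k=x_k+\ell_ke_3$. Set $h_k\coloneqq\max\{\rho(y_k),\ell_k^{3/4}\}$, so that $h_k\to\infty$ and $h_k/\ell_k\to0$. For $\lambda>0$, define
\[
v_k(x)\coloneqq\frac{\Lambda_k}\lambda W\Big(\frac{x-x_k}\lambda\Big),\qquad\Lambda_k\coloneqq\frac{\ell_k}{c_1\lambda},\qquad S_k\coloneqq\{|z-y_k\cdot e_3|\le h_k,\ r\le(\lambda h_k)^{1/2}\},
\]
and let $T\coloneqq\tau\lambda^2$. Since $W$ and its derivatives are $O(|x|^{-3})$,
\begin{equation}\label{vk}
\|v_k\|_2^2\sim\ell_k^2/\lambda,\qquad\|v_k\|_{L^2(\R^3\setminus B_{x_k})}^2\lec\lambda^2/\ell_k,
\end{equation}
and $v_k\to0$ in $C^\infty_{\rm loc}$ for fixed $\lambda$.

Let $v$ be a fixed ring datum, and let $V$ be the smooth solution with datum $v+v_k$. We apply Proposition~\ref{prop_ring} to $\lambda V(x_k+\lambda x,\lambda^2t)$, with $\Lambda=\Lambda_k$, $b=\ell_k/\lambda$, and $h=h_k/\lambda$. Its hypotheses hold for large $k$, since $|\cdot|_*$ is invariant under translations along the axis. Scaling back multiplies the integral in \eqref{pass} by $\lambda^3$, so
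\begin{equation}\label{big}
\int_0^T\!\!\int_{S_k}|V|^2\ge\lambda h_k\ell_k\qquad\text{for all large }k .
\end{equation}
If $v=0$, the threshold for $k$ is uniform in $\lambda\in(0,1]$.

\medskip\noindent\emph{Step 2: superposition.} Fix $\lambda$. We choose indices $k_1<k_2<\dots$ and numbers $\delta_j>0$ inductively. Let $V_j$ denote the smooth solution with datum $v_{k_1}+\dots+v_{k_j}$. Given $k_i,\delta_i$ for $i<j$, take $k=k_j$ so large that $V_j$ satisfies \eqref{big}, and
\begin{equation}\label{sparse}
\begin{gathered}
\|v_k\|_{L^2(\R^3\setminus B_{x_k})}\le2^{-j}\lambda^{-1/2},\qquad\|v_k\|_{C^j(B(0,j))}\le2^{-j},\\
\rho(x_k)\ge2\rho(x_{k_i}),\qquad\|v_k\|_{L^2(B(0,1/\delta_i))}\le2^{-j}\delta_i\qquad(i<j).
\end{gathered}
\end{equation}
Then choose $\delta_j$ so that, for every local energy solution $u$ on $[0,T]$ and every radius function $\rho'$,
\begin{equation}\label{stable}
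\left.\begin{aligned}\rho'(0)+\E_T^{\rho'}[u]&\le j\\\|u(0)-V_j(0)\|_{L^2(B(0,1/\delta_j))}&\le\delta_j\end{aligned}\right\}\quad\Longrightarrow\quad\|u-V_j\|_{L^2(S_{k_j}\times(0,T))}\le1 .
\end{equation}
Such a $\delta_j$ exists. Otherwise Lemma~\ref{lem_compact}, applied to a sequence of counterexamples, would give a solution with datum $V_j(0)$ that differs from $V_j$, contrary to Lemma~\ref{lem_unique}.

By \eqref{sparse}, the series $u_0\coloneqq\sum_jv_{k_j}$ converges in $C^\infty_{\rm loc}$. If $B_x$ meets $B_{x_k}$, then $9/11\le\rho(x)/\rho(x_k)\le11/9$. So each $B_x$ meets at most one of the balls $B_{x_{k_j}}$. The parts of the $v_{k_j}$ outside their own balls have total $L^2$ norm at most $\lambda^{-1/2}$. Hence \eqref{vk} gives $\|u_0\|_M\lec\lambda^{-1/2}$. It also gives $\|u_0\|_{L^2(B_{x_{k_j}})}\gec\rho(x_{k_j})\lambda^{-1/2}$ for large $j$, and so $[u_0]\gec\lambda^{-1/2}$. Taking $\lambda=C'a^{-2}$ with a suitable $C'$, we obtain the required bounds on $u_0$, and $T\le Ca^{-4}$.

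\medskip\noindent\emph{Step 3: non-existence.} Suppose that $u$ is a local energy solution on $[0,T]$ with datum $u_0$ and $\E_T^{\rho'}[u]<\infty$. Here $\rho'=\rho$, or, under \eqref{H2}, $\rho'$ is any radius function. In both cases $h_k\ge\max\{\lambda,\rho'(y_k)\}$ for large $k$. By \eqref{sparse}, the hypotheses in \eqref{stable} hold for all large $j$. For $k=k_j$, we deduce from \eqref{big} and Lemma~\ref{lem_tube} that
\[
\lambda h_k\ell_k\le2+2\int_0^T\!\!\int_{S_k}|u|^2\le2+C(1+\lambda)T\,\E_T^{\rho'}[u]\,h_k^2 .
\]
This contradicts $h_k/\ell_k\to0$.\qed

\subsection{Proof of Theorem~\ref{thm_inflate}}
We use Step~1 above with $v=0$ and
\[
\lambda=\lambda_k\coloneqq\ell_k^{2-q}/\gamma_k,\qquad\gamma_k\coloneqq\max\{h_k/\ell_k,\ \ell_k^{2-q}\}^{1/2}.
\]
Both $\gamma_k$ and $\lambda_k$ tend to zero. Let $V_k$ be the solution with datum $v_k$. By \eqref{vk},
\[
\|V_k(0)\|_{M^{2,q}}^2\lec_q\gamma_k+\lambda_k^2/\ell_k\to0 .
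\]
By \eqref{big}, there is $t_k\le\tau\lambda_k^2$ with $\int_{S_k}|V_k(t_k)|^2\ge h_k\ell_k/\lambda_k$. Lemmas~\ref{lem_rho} and~\ref{lem_tube} then give
\[
\|V_k(t_k)\|_{M^{2,q}}^2\gec_q\frac{h_k^{1-q}\ell_k}{\lambda_k}=\gamma_k\Big(\frac{\ell_k}{h_k}\Big)^{q-1}\ge\Big(\frac{\ell_k}{h_k}\Big)^{1/2}\to\infty,
\]
which completes the proof.\qed

\end{document}
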